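\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}

\title[DIFFERENTIAL EQUATIONS VIA THE AFFINE CONE]{DIFFERENTIAL EQUATIONS ON PROJECTIVE HYPERSURFACES VIA THE AFFINE CONE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Diverio's effective existence theorem for invariant jet differentials of order $k\ge n$ on smooth hypersurfaces of $\mathbb P^{n+1}$. It uses the cohomology of the line bundles $\cO_X(t)$ and one generating series. The degree bound is a closed formula, valid in every dimension, which recovers or improves each of the ten values originally found by computer. The vanishing theorem for $k<n$ follows from the same construction.
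\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\mathbb P^{n+1}$, $n\ge2$, be a smooth complex hypersurface of degree $d$. The jet approach to the conjectures of Kobayashi and Green--Griffiths begins by finding a differential equation satisfied by all entire curves in $X$. Such equations are supplied by negatively twisted sections of the bundle $E^{GG}_{k,m}T^*_X$ of \cite{GG80}, or of its invariant subbundle $E_{k,m}T^*_X$ defined in \cite{Dem97}.

Riemann--Roch calculations give invariant equations of order two on surfaces of degree at least $15$ \cite{Dem97}, and of order three on threefolds of degree at least $97$ \cite{Rou06}. S.~Diverio \cite{Div08} obtained explicit bounds for all $2\le n\le k\le5$. He applied holomorphic Morse inequalities on the Demailly--Semple tower and evaluated the intersection numbers by computer. Existence in order $k=n$ was extended to all dimensions in \cite{Div09}, made effective in \cite{DMR10}, and obtained in polynomial degree in \cite{BK24} through non-reductive geometric invariant theory. A construction by linear algebra in high degree is given in \cite{Siu15}. If $k$ may be very large, $d\ge n+3$ suffices \cite{Mer15,Dem11}.

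The simplest effective argument for $k=n$ that we know of, and the closest to ours, is that of B.~Cadorel \cite{Cad24}. It combines Morse inequalities on a weighted projective bundle, a Whitney formula for weighted Segre classes, and estimates for all the coefficients of a polynomial in $d$. It yields Green--Griffiths differentials for $d>27n^4$, a range which does not cover the bounds of \cite{Div08}.

In this paper we reprove both theorems of \cite{Div08}. The first says that the order cannot be less than $n$.

\begin{thm}\label{vanishing}
Let $X\subset\mathbb P^{n+1}$ be a smooth hypersurface. If $1\le k<n$ and $m\ge1$, then $H^0(X,E^{GG}_{k,m}T^*_X)=0$, and hence $H^0(X,E_{k,m}T^*_X)=0$.
\end{thm}

The second is the main one. Write $\sigma_i$ for the $i$-th elementary symmetric polynomial in $k$ variables, and set $\rho=(1,\frac12,\dots,\frac1k)$.

\begin{thm}\label{existence}
Let $k\ge n\ge2$ and let $X\subset\mathbb P^{n+1}$ be a smooth hypersurface whose degree satisfies
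\begin{equation}\label{bound}
d+n-1>(n+2)\,\frac{\sigma_1(\rho)\,\sigma_{n-1}(\rho)}{\sigma_n(\rho)}.
\end{equation}
Then, for every ample line bundle $A$ on $X$ and all sufficiently large $m$,
$$
H^0(X,E_{k,m}T^*_X\otimes A^{-1})\ne0,
$$
and every entire curve in $X$ satisfies the equations defined by these sections. In particular, this holds from the following degrees on, where the bounds of \cite{Div08} are shown in parentheses:
$$
\begin{array}{|c||c|c|c|c|}
\hline
n\backslash k&2&3&4&5\\ \hline\hline
2&18\ (18)&13\ (16)&11\ (16)&11\ (16)\\ \hline
3&-&54\ (82)&35\ (74)&29\ (74)\\ \hline
4&-&-&123\ (329)&75\ (298)\\ \hline
5&-&-&-&236\ (1222)\\ \hline
\end{array}
$$
\end{thm}

For $k=n$, condition \eqref{bound} reads
$$
d>\frac{n(n+1)(n+2)}2\Bigl(1+\frac12+\dots+\frac1n\Bigr)-n+1.
$$

The idea is to count jet differentials on the affine cone over $X$, asking only that they be homogeneous of degree $-1$. Nothing is lost, because a nonzero one of least weight automatically descends to $X$ and is invariant. On the cone, the graded pieces of the jet bundle have explicit resolutions by sums of line bundles $\cO_X(t)$. The count then leads directly to \eqref{bound}, which is linear in $d$. We need no compactified jet space, no Chern or Segre classes, and no appeal to Morse inequalities.

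\subsection{Acknowledgements}
Several ingredients are borrowed. The invariance under reparametrization of a differential of least weight is known: see the introduction of \cite{GHX26}, which refers to \cite[Corollary 3.4]{Dem11}. We use the same principle to descend from the cone as well. Jet differentials in homogeneous coordinates appear in \cite{Siu15,Ete23}. The resolutions in Section 3 are those of D.~Brotbek \cite{Bro11}, who follows Schneider, and our proof of Theorem \ref{vanishing} is essentially his argument in the case of hypersurfaces. The estimate of $h^0-h^1$ along the Green--Griffiths filtration is used in \cite{Mer15,Cad24}. Repeated restriction to a hyperplane section is the idea behind the usual proof of Siu's bigness criterion \cite[Theorem 2.2.15]{Laz04}. What we add is the use of the cone for the dimension count, and its evaluation in closed form.

\section{Background Material and Preliminaries}

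\subsection{Jet Differentials}
Let $M$ be a complex manifold and $J_kM$ the bundle of $k$-jets of germs $f\colon(\C,0)\to M$. Given local coordinates $z$, the vectors $z^{(j)}=(z\circ f)^{(j)}(0)$, $1\le j\le k$, are coordinates on the fibres. We give $z^{(j)}$ the weight $j$. This grading is intrinsic, since it comes from the changes of parameter $t\mapsto\lambda t$.

A section of $E^{GG}_{k,m}T^*_M$ is a holomorphic function $P$ on $J_kM$ which is fibrewise a polynomial of weight $m$. It is a section of $E_{k,m}T^*_M$ if moreover $P(f\circ\varphi)=P(f)$ for all germs $\varphi\colon(\C,0)\to(\C,0)$ with $\varphi'(0)=1$. As in \cite{Div08}, the assertion about entire curves comes from the following theorem, which we use for nothing else.

\begin{thm}[{\cite{GG80}, \cite[Corollary 7.9]{Dem97}}]\label{fundamental}
Let $M$ be projective, $A$ ample and $P\in H^0(M,E_{k,m}T^*_M\otimes A^{-1})$. Then $P$ vanishes on the $k$-jets of every holomorphic map $\C\to M$.
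\end{thm}

\subsection{Jets on the Affine Cone}
Fix $k\ge 1$. Let $F(x_0,\dots,x_{n+1})=0$ be the equation of $X$. The cone $Y=\{F=0\}\subset\C^{n+2}\setminus\{0\}$ is a manifold, with a projection $\pi\colon Y\to X$. For $s\in\mathbb Z$ and $m\ge0$, define a sheaf $W_m(s)$ on $X$ by
$$
U\longmapsto\bigl\{P\in H^0(\pi^{-1}U,E^{GG}_{k,m}T^*_Y)\ :\ P(\lambda f)=\lambda^sP(f)\ \text{ for all }\lambda\in\C^*\bigr\},
$$
where $\lambda f$ is the scalar multiple of $f$ in $\C^{n+2}$.

Suppose that $U\subset\{x_a\ne0\}$ has coordinates $z_1,\dots,z_n$. Put $z_0=\log x_a$ and $z=(z_0,\dots,z_n)$. The vectors $z',\dots,z^{(k)}$ do not depend on the branch of the logarithm, and they are unchanged by $f\mapsto\lambda f$. So a section of $W_m(s)$ over $U$ is $x_a^s$ times a polynomial of weight $m$ in $z',\dots,z^{(k)}$ with coefficients in $\cO_X(U)$. It follows that $W_m:=W_m(0)$ is a vector bundle, that $W_m(s)=W_m\otimes\cO_X(s)$, and that $W_0=\cO_X$. The polynomials which do not involve $z_0',\dots,z_0^{(k)}$ form the subbundle
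$$
E^{GG}_{k,m}T^*_X\subset W_m.
$$

The bundle $Q=W_1(1)$ consists of the $1$-forms on $Y$ which are homogeneous of degree one. It is generated by the vector space $V$ with basis $dx_0,\dots,dx_{n+1}$, subject to the relation $dF=0$. With $e=d-1$, we thus have an exact sequence of vector bundles
\begin{equation}\label{conormal}
0\to\cO_X(-e)\xrightarrow{\ dF\ }V\otimes\cO_X\to Q\to0.
\end{equation}
For $\ell=(\ell_1,\dots,\ell_k)\in\mathbb N^k$ set
$$
|\ell|=\sum_j\ell_j,\qquad\|\ell\|=\sum_jj\ell_j,\qquad G_\ell=S^{\ell_1}Q\otimes\dots\otimes S^{\ell_k}Q.
$$

The Green--Griffiths filtration carries over to $W_m$. Indeed, a change of chart replaces $z^{(j)}$ by $Jz^{(j)}$ plus a polynomial in $z',\dots,z^{(j-1)}$, where $J$ is the Jacobian matrix. Order the monomials lexicographically by $(\ell_k,\dots,\ell_1)$, where $\ell_j$ is the degree in $z^{(j)}$. Modulo smaller monomials, those of multidegree $\ell$ transform as a frame of $S^{\ell_1}W_1\otimes\dots\otimes S^{\ell_k}W_1$. Since $W_1=Q(-1)$, we obtain a filtration with
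\begin{equation}\label{graded}
\operatorname{Gr}^\bullet W_m=\bigoplus_{\|\ell\|=m}G_\ell(-|\ell|).
\end{equation}

\subsection{Truncated Euler Characteristics}
For a coherent sheaf $E$ on $X$, put $\delta(E)=h^0(E)-h^1(E)$.

\begin{lem}\label{delta}
If $0\to E'\to E\to E''\to0$ is exact, then
$$
\delta(E')+\delta(E'')\le\delta(E)\le\delta(E')+h^0(E'').
$$
\end{lem}

\begin{proof}
The long exact sequence gives $\delta(E)=\delta(E')+h^0(E'')-r$, where $r$ is the rank of $H^1(E)\to H^1(E'')$, and $0\le r\le h^1(E'')$.
\end{proof}

\section{Proof of Theorem \ref{vanishing}}

Taking symmetric powers in \eqref{conormal}, with $S^{-1}V=0$, we get exact sequences of vector bundles
\begin{equation}\label{sym}
0\to S^{l-1}V\otimes\cO_X(-e)\xrightarrow{\ \cdot\,dF\ }S^lV\otimes\cO_X\to S^lQ\to0.
\end{equation}
The tensor product of these resolutions for $l=\ell_1,\dots,\ell_k$ is a resolution
\begin{equation}\label{resolution}
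0\to K_k\to\dots\to K_0\to G_\ell\to0,
\end{equation}
in which $K_i$ is a direct sum of copies of $\cO_X(-ie)$.

\begin{lem}\label{cohomology}
For every $\ell\in\mathbb N^k$:
\begin{itemize}
\item[(a)] $H^0(X,G_\ell(t))=0$ if $k<n$ and $t<0$;
\item[(b)] $H^q(X,G_\ell(t))=0$ if $q\ge1$ and $t\ge(k+1)e$.
\end{itemize}
\end{lem}

\begin{proof}
Splitting \eqref{resolution} into short exact sequences shows that $H^q(X,G_\ell(t))=0$ whenever
$$
H^{q+i}(X,\cO_X(t-ie))=0\qquad\text{for }0\le i\le k.
$$
By the cohomology of line bundles on $\mathbb P^{n+1}$ and the restriction sequence to $X$, the group $H^j(X,\cO_X(r))$ vanishes when $j<n$ and $r<0$. It also vanishes when $j\ge1$ and $r>d-n-2$. The first case gives (a). The second gives (b), because there $t-ie\ge e=d-1$.
\end{proof}

Now let $k<n$ and $m\ge1$. Every $\ell$ in \eqref{graded} has $|\ell|\ge1$, so by (a) no graded piece of $W_m$ has a nonzero section. Hence neither $W_m$ nor its subbundle $E^{GG}_{k,m}T^*_X$ has one. This proves Theorem \ref{vanishing}.\qed

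\begin{rem}
The argument also gives the version for complete intersections in \cite{Div08}. Let $X$ be a smooth complete intersection of dimension $n$ and multidegree $(d_1,\dots,d_c)$. The kernel in \eqref{conormal} becomes $\bigoplus_i\cO_X(1-d_i)$, and \eqref{sym} becomes a Koszul resolution of length $c$. Thus $G_\ell$ has a resolution of length $kc$ by sums of line bundles $\cO_X(r)$ with $r\le0$. We still have $H^j(X,\cO_X(r))=0$ for $j<n$ and $r<0$. Therefore $H^0(X,E^{GG}_{k,m}T^*_X)=0$ for $m\ge1$ and $kc<n$.
\end{rem}

\section{Proof of Theorem \ref{existence}}

We first show that a nonzero section of any one $W_m(-1)$ yields an invariant jet differential on $X$. We then produce such a section by counting.

\subsection{Descent from the Cone}

\begin{lem}\label{descent}
Suppose that $H^0(X,W_m(-1))\ne0$ for some $m$, and let $\mu$ be the least such integer. Then $\mu\ge1$, and every section of $W_\mu(-1)$ is a section of $E_{k,\mu}T^*_X\otimes\cO_X(-1)$.
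\end{lem}

\begin{proof}
We have $\mu\ge1$ because $W_0(-1)=\cO_X(-1)$. Let $P$ be a section of $W_\mu(-1)$. Take holomorphic germs $u(t)=1+O(t)$ and $\varphi(t)=t+O(t^2)$. As $Y$ is a cone,
$$
\widetilde P(f)=P\bigl(u\cdot(f\circ\varphi)\bigr)
$$
is a holomorphic function on $J_kY$, and $\widetilde P(\lambda f)=\lambda^{-1}\widetilde P(f)$.

The substitution $f\mapsto u\cdot(f\circ\varphi)$ fixes $f(0)$ and replaces $z\circ f$ by $z\circ f\circ\varphi+(\log u,0,\dots,0)$. It therefore adds to $z^{(j)}$ a constant vector and a linear combination of $z',\dots,z^{(j-1)}$. So $\widetilde P-P$ only has components of weights $m<\mu$. These components are global sections of the bundles $W_m(-1)$, and they vanish by minimality. Thus $\widetilde P=P$.

With $\varphi(t)=t$ and $u$ arbitrary, this says that $P$ is unchanged by all translations of $z_0',\dots,z_0^{(k)}$. Hence $P$ does not involve these variables, and it is a section of $E^{GG}_{k,\mu}T^*_X\otimes\cO_X(-1)$. With $u=1$ and $\varphi$ arbitrary, it says that $P$ is invariant.
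\end{proof}

\subsection{Counting Sections}
Fix $s=(k+1)d$, and set
$$
a_\ell=\chi(G_\ell(s)),\qquad b_\ell=\chi(G_\ell(s))-\chi(G_\ell(s-1)),\qquad c_\ell=a_\ell-(|\ell|+s+1)\,b_\ell.
$$

\begin{lem}\label{count}
For every $m\ge0$ we have $h^0(X,W_m(-1))\ge\sum_{\|\ell\|=m}c_\ell$.
\end{lem}

\begin{proof}
Let $H\subset X$ be a smooth hyperplane section, and consider the sequences
$$
0\to G_\ell(t-1)\to G_\ell(t)\to G_\ell(t)|_H\to0.
$$
By Lemma \ref{cohomology}(b), $G_\ell(s)$ and $G_\ell(s-1)$ have no higher cohomology. Hence $\delta(G_\ell(s))=a_\ell$ and $h^0(G_\ell(s)|_H)=b_\ell$. For $t\le s$, multiplication by a power of a general linear form embeds $G_\ell(t)|_H$ in $G_\ell(s)|_H$. The upper bound in Lemma \ref{delta} then gives
$$
\delta(G_\ell(t))-\delta(G_\ell(t-1))\le b_\ell\qquad(t\le s).
$$
Summing over $-|\ell|\le t\le s$, we find $\delta(G_\ell(-|\ell|-1))\ge c_\ell$. Finally, by \eqref{graded} and the lower bound in Lemma \ref{delta},
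\[
h^0(W_m(-1))\ge\delta(W_m(-1))\ge\sum_{\|\ell\|=m}\delta(G_\ell(-|\ell|-1)).\qedhere
\]
\end{proof}

Since any weight $m$ will do, we may sum over all weights at once.

\begin{prop}\label{positive}
If $k\ge n$ and \eqref{bound} holds, then $\sum_{\|\ell\|=m}c_\ell>0$ for some $m$.
\end{prop}

\begin{proof}
Since $\sigma_1(\rho)\sigma_{n-1}(\rho)\ge n\sigma_n(\rho)$, condition \eqref{bound} forces $e>0$. For $w\in(0,1)^k$ put
$$
y_j=\frac{w_j}{1-w_j},\qquad R=\prod_{j=1}^k(1+y_j)^{n+1}.
$$
The power series in $w$ below converge, since by \eqref{sym} their coefficients grow polynomially.

The Hilbert polynomial $p(t)=\chi(\cO_X(t))$ has leading term $d\,t^n/n!$. Let $T$ be the operator $g(t)\mapsto g(t-e)$ on polynomials, and let $\Delta=1-T$. By \eqref{sym}, tensoring a vector bundle by $S^lQ$ acts on its Hilbert polynomial as the operator $\dim S^lV-(\dim S^{l-1}V)\,T$. These operators have the generating series
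$$
\sum_{l\ge0}\bigl(\dim S^lV-(\dim S^{l-1}V)\,T\bigr)w_j^l=\frac{1-w_jT}{(1-w_j)^{n+2}}=(1+y_j)^{n+1}(1+y_j\Delta).
$$
Taking the product over $j$ and applying it to $p$, we obtain
$$
\sum_\ell\chi(G_\ell(t))\,w^\ell=R\sum_{i=0}^n\sigma_i(y)\,\Delta^ip(t).
$$
Here $\Delta^np(t)=d\,e^n$ and $\Delta^{n-1}p(t)=d\,e^{n-1}t+\text{const}$. Write $\sigma_i$ for $\sigma_i(y)$, and let $O_r$ stand for any polynomial in $y$ of degree at most $r$. Then
$$
\sum_\ell a_\ell w^\ell=d\,e^{n-1}R\,(e\,\sigma_n+O_{n-1}),\qquad
\sum_\ell b_\ell w^\ell=d\,e^{n-1}R\,(\sigma_{n-1}+O_{n-2}).
$$

To multiply the coefficient of $w^\ell$ by $|\ell|$, we apply the derivation
$$
\theta=\sum_jw_j\frac{\partial}{\partial w_j}=\sum_j(y_j+y_j^2)\frac{\partial}{\partial y_j}.
$$
It raises degrees in $y$ by at most one, and $\theta R=(n+1)\sigma_1R$. Moreover $\sum_jy_j^2\,\partial\sigma_{n-1}/\partial y_j=\sigma_1\sigma_{n-1}-n\sigma_n$, both sides being the part of $\sigma_1\sigma_{n-1}$ made of monomials which contain a square. Hence
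$$
\sum_\ell|\ell|\,b_\ell w^\ell=d\,e^{n-1}R\,\bigl((n+2)\sigma_1\sigma_{n-1}-n\sigma_n+O_{n-1}\bigr).
$$
As $s$ does not depend on $\ell$, these three series combine to give
$$
\sum_\ell c_\ell w^\ell=d\,e^{n-1}R\,\bigl(\Phi(y)+O_{n-1}\bigr),\qquad\Phi=(d+n-1)\sigma_n-(n+2)\sigma_1\sigma_{n-1}.
$$

Now take $w_j=\tau^j$ and let $\tau\to1^-$. Then $(1-\tau)y\to\rho$. Since $\Phi$ is homogeneous of degree $n$,
$$
(1-\tau)^n\bigl(\Phi(y)+O_{n-1}\bigr)\longrightarrow\Phi(\rho),
$$
and \eqref{bound} says exactly that $\Phi(\rho)>0$. So the power series $\sum_m\bigl(\sum_{\|\ell\|=m}c_\ell\bigr)\tau^m$ is positive for $\tau$ close to $1$, and one of its coefficients must be positive.
\end{proof}

\subsection{End of the Proof of Theorem \ref{existence}}
By Proposition \ref{positive} and Lemma \ref{count}, some $W_m(-1)$ has a nonzero section. Lemma \ref{descent} then provides $\mu\ge1$ and
$$
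0\ne P\in H^0(X,E_{k,\mu}T^*_X\otimes\cO_X(-1)).
$$
To reach every large weight, consider $\omega=x_0\,dx_1-x_1\,dx_0$. It is a section of $E_{k,1}T^*_X\otimes\cO_X(2)$, and it is nonzero because $X$ is not a hyperplane. Write $m=q\mu+r$ with $0\le r<\mu$. For all large $m$, the line bundle $\cO_X(q-2r)\otimes A^{-1}$ has a nonzero section $g$. Then
$$
g\,P^q\,\omega^r\in H^0(X,E_{k,m}T^*_X\otimes A^{-1}).
$$
This product is nonzero, because each factor restricts to a nonzero polynomial on a general fibre of $J_kX$. Theorem \ref{fundamental} gives the assertion on entire curves, and the table is checked in the next section.\qed

\begin{rem}
Condition \eqref{bound} is not necessary: for $n=k=2$ it requires $d\ge18$, whereas $d\ge15$ suffices by \cite{Dem97}. We claim no new bound for surfaces, where Riemann--Roch and Bogomolov's vanishing theorem are available.
\end{rem}

\section{Numerical Calculations}

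The integer $k!\,\sigma_i(\rho)$ is the coefficient of $x^i$ in $(x+1)\cdots(x+k)$. For $k=2,3,4,5$ these coefficients are, in order of increasing $i$,
$$
(2,3,1),\quad(6,11,6,1),\quad(24,50,35,10,1),\quad(120,274,225,85,15,1).
$$
The right-hand side of \eqref{bound} therefore takes the following values:
$$
\begin{array}{|c||c|c|c|c|}
\hline
n\backslash k&2&3&4&5\\ \hline\hline
2&18&121/9&250/21&37538/3375\\ \hline
3&-&55&875/24&2055/68\\ \hline
4&-&-&125&2329/30\\ \hline
5&-&-&-&959/4\\ \hline
\end{array}
$$
Each entry in Theorem \ref{existence} is the least integer $d$ for which $d+n-1$ exceeds the corresponding value.

\end{document}
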